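\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\K{\mathbb{K}}
\newcommand\N{\mathbb{N}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Iscr{\mathscr{I}}
\newcommand\Wscr{\mathscr{W}}

\begin{document}

\begin{center}
{\bf\Large A short proof of the Mittag-Leffler theorem for proper\\[2pt]
minimal surfaces and directed meromorphic curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{quote}
{\small
\noindent{\bf Abstract}\ \
We give a short common proof of the two Mittag-Leffler theorems of Alarc\'on
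and Vrhovnik, for proper conformal minimal immersions and for meromorphic
curves directed by a cone, including approximation, interpolation and
injectivity. One linear lemma on scalar multipliers does the work of the period
dominating sprays, and one induction suffices. The proof also needs weaker
hypotheses: the punctured cone may be Oka-1 instead of Oka, and its coordinate
projections need not have local sections.

\smallskip
\noindent{\bf Keywords}\ \ minimal surface, Mittag-Leffler theorem, directed
immersion, proper map, Oka-1 manifold.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\ \ 32E30, 32H04,
53A10, 53C42.
}
\end{quote}

\section{Introduction}\label{sec:intro}

\noindent
Much of the classical function theory of open Riemann surfaces now has a
counterpart for minimal surfaces in $\R^n$, $n\ge3$; the book \cite{AFL21} gives
an account. The link is the Weierstrass representation: a map $u$ from a Riemann
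surface to $\R^n$ is a conformal minimal immersion exactly when $\partial u$ is a
holomorphic $1$-form without zeros whose local coefficients lie in the null
quadric
\[
  \mathbf A=\{z\in\C^n: z_1^2+\cdots+z_n^2=0\}.
\]
The immersion is \emph{full} if these coefficients span $\C^n$.

Poles of $\partial u$ correspond to complete ends of finite total curvature.
Alarc\'on and L\'opez \cite{AL22} showed that such ends can be prescribed on a
closed discrete set, like principal parts in the theorem of Mittag-Leffler.
Alarc\'on and Vrhovnik \cite{AV} made the resulting surfaces proper, and embedded
for $n\ge5$, and obtained a parallel result for curves directed by more general
cones. Our purpose is to give a simpler proof of both theorems of \cite{AV}.

The following data are fixed throughout: a connected open Riemann surface $M$; a
closed discrete set $\varnothing\ne E\subset M$; a closed, locally connected,
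smoothly bounded neighbourhood $V$ of $E$ with compact components; a set
$\Lambda\subset V\setminus E$ which is closed and discrete in $M$; a map
$r\colon E\cup\Lambda\to\N$; a number $\varepsilon>0$; and an integer $n\ge3$.
A \emph{hole} of a closed subset of $M$ is a relatively compact component of its
complement, and a compact set without holes is \emph{Runge}. Immersions on closed
sets are understood to be defined on a neighbourhood; see
Remark~\ref{rem:C1} for data that are only $\mathscr C^1$ up to the boundary.

\subsection{Proper minimal surfaces}
The first result is \cite[Theorem 1.1]{AV}.

\begin{theorem}\label{th:CMI}
Let $u\colon V\setminus E\to\R^n$ be a conformal minimal immersion with a complete
end of finite total curvature at each point of $E$.
\begin{enumerate}[\rm (a)]
\item There is a proper full conformal minimal immersion
$\tilde u\colon M\setminus E\to\R^n$, injective if $n\ge5$, such that $\tilde u-u$
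extends harmonically across $E$.
\item Suppose that $V$ has no holes, that $u$ is proper, and, if $n\ge5$, that
$u|_\Lambda$ is injective. Then one can also arrange that
$|\tilde u-u|<\varepsilon$ on $V$ and that $\tilde u-u$ vanishes to order $r(p)$
at each $p\in E\cup\Lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:holes}
The statements in \cite{AV} ask that each component of $V$ be Runge, while the
proofs use that unions of components are Runge. For approximation, the hypothesis
has to be read as we have stated it. Indeed, suppose that the components are Runge
but $V$ has a hole $O$, as happens for two annuli centred at $0$ in $\C^*$. Then
$O$ borders two components $W\ne W'$. Let $\hat u$ be obtained from $u$ by adding a
vector $c\ne0$ on $W$. If both $u$ and $\hat u$ could be approximated as in (b) for
every $\varepsilon$, the differences of the approximants would be harmonic on $M$
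and would converge uniformly on $V$, hence on $V\cup O$. The limit would be
harmonic on the connected interior of $W\cup O\cup W'$, equal to $c$ on $W$ and to
$0$ on $W'$, which is impossible. So we exclude only those $V$ for which the
assertion is false. The same applies to the next theorem.
\end{remark}

\subsection{Directed meromorphic curves}
Let $A\subset\C^n$ be a closed irreducible complex cone which spans $\C^n$ and for
which $A_*=A\setminus\{0\}$ is smooth. Put $A_i=A\cap\{z_i=1\}$. An
\emph{$A$-immersion} is a holomorphic map to $\C^n$ whose derivative in local
coordinates lies in $A_*$. A map is \emph{almost proper} if preimages of compact
sets have compact components.

\begin{theorem}\label{th:dir}
Assume that $A_*$ is an Oka manifold, or merely an Oka-1 manifold, and that $V$ has
no holes. Let $F\colon V\setminus E\to\C^n$ be an $A$-immersion with a pole at each
point of $E$. Then there is an $A$-immersion
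$\widetilde F\colon M\setminus E\to\C^n$ such that $\widetilde F-F$ is holomorphic
on $V$, has norm less than $\varepsilon$ there, and vanishes to order $r(p)$ at
each $p\in E\cup\Lambda$. At the same time, $\widetilde F$ can be made
\begin{enumerate}[\rm (i)]
\item injective, if $F|_\Lambda$ is injective;
\item almost proper, and so complete, if some $A_i$ is an Oka manifold;
\item proper, if $F$ is proper and every $A_i$ is an Oka manifold.
\end{enumerate}
\end{theorem}

This contains the second main theorem of \cite{AV}. There $A_*$ is Oka, and in
(ii) and (iii) the projections $z_i\colon A_*\to\C$ are also required to have local
sections near $0$. Whether Oka-1 suffices for $A_*$ is asked in
\cite[\S1.2]{AV}; for this theorem the answer is therefore yes.

\subsection{The method and its sources}
The proof in \cite{AV} builds period dominating sprays out of flows three times:
for approximation, for general position, and for approximation with a fixed
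component. It uses convex integration with exact periods, both in $A_*$ and in the
fibres of $z_i$, and several nested passages to the limit.

We instead approximate the derivative $f$ with no regard to periods, and then
multiply it by a function $1+\omega h$. Here $\omega$ is fixed and vanishes at the
interpolation points, and $h$ solves a finite system of \emph{linear} equations.
The key observation is that $h$ is small on the whole of the larger domain, and not
only where $f$ was approximated. A component which was fixed before this
correction is thus almost fixed after it, and that is enough for properness. So no
period problem with a fixed component has to be solved. The same multipliers give
an affine family of deformations that removes double points.

Several ingredients are borrowed. Correcting periods by multipliers goes back to
Gunning and Narasimhan \cite{GN}. It was developed for full maps by Alarc\'on,
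Forstneri\v c and L\'opez \cite{AFL19}, and Lemma~\ref{lem:periods} is the linear
core of their construction; see also \cite{AL22}. Clearing the poles by a scalar
factor is taken from \cite{AV}, and treating interpolation as a period condition
from \cite{ACI}. The dimension count in Lemma~\ref{lem:full}, the transversality
scheme of Section~\ref{sec:emb}, and the use of Theorem~\ref{th:ramified} to keep a
component follow Alarc\'on and Forstneri\v c \cite{AF14}. The division of a collar
into rectangles is due to Alarc\'on and L\'opez \cite{AL12}; see
\cite{AF14,AFL16,AF26} for later versions.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} states the approximation theorems that we quote and sets
up a framework covering both theorems. Approximation on compact sets is proved in
Section~\ref{sec:Mergelyan}, and general position in Section~\ref{sec:emb}.
Section~\ref{sec:global} contains the lemma behind properness and the final
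induction. No result of \cite{AV}, and no approximation theorem for minimal
surfaces or directed curves, is used.

\section{Notation and preliminaries}\label{sec:prelim}

A \emph{domain} is a nonempty compact subsurface $K\subset M$, possibly
disconnected, whose boundary $bK$ is piecewise smooth and misses $E$. An
\emph{admissible set} $S=K\cup\Gamma$ consists of a domain $K$ and finitely many
disjoint smooth arcs, each meeting $K$ transversely at one or both endpoints and
nowhere else. A connected admissible set deformation retracts onto a finite graph
with piecewise smooth edges, whose vertices lie in $K$ and include any given finite
subset of $K$. We call such a graph a \emph{skeleton}. A compact subcomplex of $M$
is Runge if and only if its first homology injects into that of $M$. Hence
admissible sets and graphs that are deformation retracts of a Runge domain are
Runge.

\subsection{Quoted results}
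The first is Mergelyan's theorem; see \cite{Bishop} for functions, and
\cite[Theorem 1.4]{F19} and \cite[Theorem 1.13.1]{AFL21} for maps.

\begin{theorem}\label{th:Merg}
Let $S\subset M$ be a Runge compact set, $Y$ a complex manifold, and
$f\colon S\to Y$ a continuous map, holomorphic on $\mathring S$. Then $f$ is a
uniform limit of maps holomorphic near $S$ that agree with $f$ to a given order on
a given finite subset of $\mathring S$. If $Y=\C$, they can be taken in
$\Oscr(M)$.
\end{theorem}

The following property is part of the definition of an \emph{Oka-1} manifold $Y$
\cite[Definition 1.1]{AF25}, and all Oka manifolds have it
\cite[Theorem 5.4.4]{F17}.

\smallskip
\noindent(O)\ \emph{A continuous map from an open Riemann surface $U$ to $Y$ which
is holomorphic near a Runge compact set $S\subset U$ is a uniform limit on $S$ of
holomorphic maps $U\to Y$ that agree with it to a given order on a given finite
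subset of $S$.}
\smallskip

The last result is needed only for properness and almost properness. It is a
special case of \cite[Theorem 2.1]{F03}, because Stein Oka manifolds are elliptic
\cite[\S5.6]{F17}; see also \cite[Theorem 6.14.6]{F17}.

\begin{theorem}\label{th:ramified}
Let $Z\to U$ be a holomorphic map of a reduced complex space onto an open Riemann
surface. Suppose that over the complement of a finite set $X\subset U$ it is a
trivial bundle whose fibre is a Stein Oka manifold. Then every continuous section
which is holomorphic near a Runge compact set $S\supset X$ is a uniform limit on
$S$ of holomorphic sections that agree with it to a given order on $X$.
\end{theorem}

The manifold $A_*$ is connected, of dimension at least $2$. Since
$A\cap\{z_i\ne0\}\cong\C^*\times A_i$, each $A_i$ is a connected closed submanifold
of $\C^n$ of positive dimension. In particular, it is Stein and unbounded. For
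$A=\mathbf A$, the manifolds $A_*$ and $A_i$ are homogeneous under complex
orthogonal groups, and hence Oka \cite[Proposition 5.6.1]{F17}.

\subsection{A common framework}
We treat two cases together.
\begin{itemize}
\item \emph{Real case:} $\K=\R$, $P=\Re$, $A=\mathbf A$, $u^0=u$ and
$\phi=2\partial u$.
\item \emph{Complex case:} $\K=\C$, $P=\mathrm{Id}$, $u^0=F$ and $\phi=dF$.
\end{itemize}
From now on the letter $u$ is free for other uses. In both cases $du^0=P\phi$.
The real and imaginary parts of a null vector have equal length, so in both cases
\begin{equation}\label{eq:P}
  |Pz|\ge|z|/\sqrt2\qquad\text{for all }z\in A.
\end{equation}
At each point of $E$ the form $\phi$ has a pole and $|u^0|$ tends to infinity. In
the real case these are classical properties of complete ends of finite total
curvature \cite{CO,JM}.

Every divisor on $M$ is principal \cite[\S26]{Forster}. So we may fix a meromorphic
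$1$-form $\theta$ on $M$ without zeros, whose poles are the points of $E$, with the
same orders as those of $\phi$. Then $f^0=\phi/\theta$ is a \emph{holomorphic} map
$V\to A_*$. Put $Q=E\cup\Lambda$, and fix $\omega\in\Oscr(M)$ such that
$\omega\theta$ is holomorphic with divisor $\sum_{p\in Q}r(p)\,p$.

\begin{definition}
For a domain $K$, let $\Iscr(K)$ be the set of maps $u\colon U\setminus E\to\K^n$,
where $U$ is some neighbourhood of $K$, such that
\begin{enumerate}[\rm (1)]
\item $du=P(u'\theta)$ for a holomorphic map $u'\colon U\to A_*$, and
\item at each $p\in Q\cap K$, the map $(u'-f^0)/\omega$ is holomorphic and
$u-u^0$ tends to $0$.
\end{enumerate}
We call $u$ \emph{full} if the values of $u'$ on each component of $K$ span $\C^n$.
\end{definition}

Condition (1) makes $u$ a conformal minimal immersion in the real case and an
$A$-immersion in the complex case. By (2), $u-u^0$ is harmonic at $p$ and vanishes
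there to order at least $r(p)$. In particular, differences of maps in $\Iscr(K)$
are harmonic on all of $K$. We write $u^k\to u$ on a set if $u^k-u\to0$ uniformly
on it. Convergence on $K$ implies locally uniform convergence of the derivatives on
$\mathring K\setminus E$, so fullness is an open condition.

\section{The Mergelyan theorem with control of a component}\label{sec:Mergelyan}

A \emph{full pair} on an admissible set $S=K\cup\Gamma$ consists of a continuous map
$v\colon S\setminus E\to\K^n$ and a map $f\colon S\to A_*$ with two properties.
Near $K$, the map $v$ is a full element of $\Iscr(K)$ and $f=v'$. Along $\Gamma$,
the map $f$ is piecewise continuous, with one-sided limits in $A_*$, and
$dv=P(f\theta)$.

\begin{theorem}\label{th:approx}
Let $L$ be a connected Runge domain, let $S=K\cup\Gamma$ be an admissible
deformation retract of $L$ with $Q\cap L\subset K$, and let $(v,f)$ be a full pair
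on $S$.
\begin{enumerate}[\rm (a)]
\item There are full maps $u^k\in\Iscr(L)$ with $u^k\to v$ on $S$.
\item Suppose that $A_i$ is Oka, and that $u\in\Iscr(L)$ satisfies $u_i=v_i$ and
$u_i'=f_i$ on $S$, where $u'_i$ has no zeros in $L\setminus K$. Then one can also
arrange that $u^k_i\to u_i$ on $L$.
\end{enumerate}
\end{theorem}

The proof rests on the following linear lemma.

\begin{lemma}\label{lem:periods}
Let $(v,f)$ be a full pair on a connected Runge admissible set $S$, and let
$C_1,\dots,C_l$ be the oriented edges of a skeleton $C$ of $S$. Then the linear map
\[
  T_f\colon\Oscr(M)\to(\C^n)^l,\qquad
  T_fh=\Big(\int_{C_j}hf\,\omega\theta\Big)_{j=1,\dots,l},
\]
is surjective.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_l$ be linear forms on $\C^n$ with
$\sum_j\int_{C_j}h\,\lambda_j(f)\,\omega\theta=0$ for all $h\in\Oscr(M)$. The graph
$C$ is Runge and has no interior, so by Theorem~\ref{th:Merg} this holds for all
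continuous functions $h$ on $C$. Hence $\lambda_j(f)=0$ almost everywhere on $C_j$.
The edge $C_j$ starts in a component of $K$, near which $f$ is holomorphic. By the
identity principle $\lambda_j(f)=0$ on that component, and fullness gives
$\lambda_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:approx}]
Let $U\Subset M$ be the union of $L$ and a thin open collar, with
$Q\cap U=Q\cap L$. In case (b) put $b=u_i'$, and take the collar so thin that $b$
is holomorphic on $U$ with all its zeros in $K$. Let $X\subset K$ be the finite set
consisting of $Q\cap L$ and, in case (b), the zeros of $b$.

\smallskip
\emph{Step 1: Approximating the derivative.} We claim that there are holomorphic
maps $f^k\colon U\to A_*$ such that $f^k\to f$ uniformly on $K$ and in $L^1$ on
$\Gamma$, the maps $(f^k-f)/\omega$ are holomorphic near $K$, and $f_i^k=b$ in
case (b).

As $A_*$ is connected, the jumps of $f$ can be bridged on arbitrarily short subarcs
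with a uniform bound. In case (b) we bridge those of $f/b$ in the connected
manifold $A_i$. So in proving the claim we may take $f$ to be continuous. Apply
Theorem~\ref{th:Merg} on $S\cup K'$, where $K'$ is a fixed thin compact
neighbourhood of $K$. This gives a holomorphic map $g$ from a neighbourhood of $S$
to $A_*$ which is as close to $f$ on $S\cup K'$ as we wish and agrees with $f$ to
high order on $X$. In case (b), the function $g_i/b$ is then holomorphic near $S$
and equals $1$ to high order on $X$. It is close to $1$ on $S$, by the maximum
principle on small discs around the points of $X$. Replacing $g$ by $(b/g_i)g$, we
obtain $g_i=b$.

Let $N\subset U$ be a compact regular neighbourhood of $S$ on which $g$ is defined.
Then $U\setminus\mathring N$ is a collar $bN\times[0,1)$. Extend $g|_N$
continuously to $U$ by making $g$, or in case (b) the $A_i$-valued map $g/b$,
constant along the segments of the collar. In case (a) the claim follows from (O).
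In case (b), the graph of $g$ is a section of
\[
  Z=\{(p,z)\in U\times A_*: z_i=b(p)\}\longrightarrow U.
\]
Over $U\setminus X$, the map $(p,z)\mapsto(p,z/b(p))$ identifies $Z$ with
$(U\setminus X)\times A_i$. So the claim follows from Theorem~\ref{th:ramified}.

\smallskip
\emph{Step 2: Correcting the periods.} Take a skeleton of $S$ whose vertices include
$Q\cap L$. By Lemma~\ref{lem:periods}, $T_f$ maps some finite dimensional subspace
$H\subset\Oscr(M)$ isomorphically onto $(\C^n)^l$. The forms $(f^k-f)\theta$ have no
poles. They tend to $0$ in $L^1$ on $\Gamma$, and uniformly on $K$ by the maximum
principle near $E\cap K$. Since $T_{f^k}|_H\to T_f|_H$, for large $k$ the linear
system
\[
  T_{f^k}h_k=\Big(\int_{C_j}(f-f^k)\theta\Big)_{j=1,\dots,l}
\]
has a unique solution $h_k\in H$, and $h_k\to0$ in $H$. In particular, $h_k\to0$
\emph{uniformly on $U$}. Hence, for large $k$,
\[
  g^k=(1+\omega h_k)f^k
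\]
maps $U$ to $A_*$. The form $(g^k-f)\theta$ has zero integral over every edge, so it
has a primitive $w^k$ on $S$ that vanishes at all vertices, and $w^k\to0$ on $S$.
Now $v+Pw^k$ is a primitive of the closed form $P(g^k\theta)$ on $S\setminus E$,
which is a deformation retract of $U\setminus E$. It therefore extends to a
primitive $u^k$ on $U\setminus E$. By construction $u^k\in\Iscr(L)$ and $u^k\to v$
on $S$, so $u^k$ is full for large $k$.

In case (b), the function $u_i^k-u_i$ vanishes at the vertices, and its
differential $P(h_kb\,\omega\theta)$ tends to $0$ uniformly on $L$. Thus
$u^k_i\to u_i$ on $L$.
\end{proof}

The fullness assumption costs nothing.

\begin{lemma}\label{lem:full}
Every $u\in\Iscr(K)$ is a limit on $K$ of full elements of $\Iscr(K)$.
\end{lemma}

\begin{proof}
We may assume that $K$ is connected. Let $f=u'$, and suppose that the span $\Sigma$
of $f(K)$ lies in the kernel of a linear form $\lambda\neq0$. It suffices to
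approximate $u$ by maps with a strictly larger span.

Fix $z\in f(K)$. By Cartan's Theorem A on $A$, finitely many holomorphic vector
fields on $A_*$ span $T_zA$. The flow lines through $z$ of their linear
combinations fill a neighbourhood of $z$ in $A_*$, on which $\lambda\not\equiv0$.
So the local flow $\varphi_s$ of one such combination satisfies
\[
  \lambda\big(\varphi_s(f(p))\big)=s^m\psi(p,s),\qquad
  m\ge1,\quad \psi(\cdot,0)\not\equiv0,
\]
with $\psi$ holomorphic for $p$ near $K$ and $s$ near $0$.

Take a skeleton of $K$, with $l$ edges, whose vertices include $Q\cap K$. Choose a
finite subset of $K$ on which $f$ spans $\Sigma$, and a subspace $H\subset\Oscr(M)$
of dimension $nl+1$ whose elements vanish on this subset. For small $h\in H$ put
$f_h(p)=\varphi_{\omega(p)h(p)}(f(p))$. Then $(f_h-f)/\omega$ is holomorphic. The
integrals of $(f_h-f)\theta$ over the edges are $nl$ holomorphic functions of $h$
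that vanish at $0$, so they have common zeros $h\ne0$ arbitrarily close to $0$. For
such $h$, let $w_h$ be the primitive of $(f_h-f)\theta$ that vanishes at the
vertices. Then $u+Pw_h\in\Iscr(K)$ is close to $u$ and has derivative $f_h$. The
span of $f_h(K)$ contains $\Sigma$. It is larger, because
$\lambda(f_h)=(\omega h)^m\psi(\cdot,\omega h)\not\equiv0$.
\end{proof}

\begin{corollary}\label{co:approx}
Let $L$ and $S=K\cup\Gamma$ be as in Theorem~\ref{th:approx}. Every continuous map
$v\colon S\setminus E\to\K^n$ that agrees on $K$ with an element of $\Iscr(K)$ is a
limit on $S$ of full elements of $\Iscr(L)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:full}, after a small change $v$ agrees near $K$ with a full
element of $\Iscr(K)$. Since $A_*$ is a cone containing a basis of $\C^n$, every
short vector in $\K^n$ is a sum of at most $n$ short vectors in $P(A_*)$. So, after
another small change, on the rest of each arc $\gamma$ the map $v$ is a polygonal
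path whose sides have velocities $Pa$ with $a\in A_*$. Setting
$f=a/\theta(\dot\gamma)$ on each side gives a full pair, and
Theorem~\ref{th:approx}(a) applies.
\end{proof}

\section{Desingularizing by multipliers}\label{sec:emb}

Lemma~\ref{lem:periods} also gives general position. Note that the dimension
hypothesis below always holds in the complex case.

\begin{lemma}\label{lem:emb}
Assume that $\dim_\R\K^n\ge5$ and that $u^0|_\Lambda$ is injective. Let $L$ be a
connected Runge domain and $B\subset L\setminus E$ a compact set. Then every full
$u\in\Iscr(L)$ is a limit on $L$ of elements of $\Iscr(L)$ that are injective
on $B$.
\end{lemma}

\begin{proof}
Fix a thin open regular neighbourhood $U$ of $L$. Let $\Wscr$ be the vector space of
holomorphic maps $w\colon U\to\C^n$ that vanish on $Q\cap L$ and satisfy
$dw=hu'\omega\theta$ for some $h\in\Oscr(M)$. For small $w$ in a finite dimensional
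subspace of $\Wscr$, the map $u+Pw$ belongs to $\Iscr(L)$, with derivative
$(1+\omega h)u'$.

The set $\Delta=\{(p,q)\in B^2:p\ne q,\ u(p)=u(q)\}$ is compact because $u$ is an
immersion. Let $(p,q)\in\Delta$. Since $u=u^0$ on $\Lambda\cap L$, one of the two
points, say $p$, is not in $Q$. Take a skeleton of $L$ whose vertices include $p$,
$q$ and $Q\cap L$. Assign any vector $a\in\C^n$ to $p$, and $0$ to the other
vertices. By Lemma~\ref{lem:periods}, there is $h$ such that the integral of
$hu'\omega\theta$ over each edge is the difference of the vectors assigned to its
endpoints. This gives $w\in\Wscr$ with $w(p)-w(q)=a$.

By compactness, there are a finite dimensional subspace $\Wscr_0\subset\Wscr$ and a
neighbourhood $O$ of $\Delta$ in $(U\setminus E)^2$ such that
$w\mapsto P(w(p)-w(q))$ maps $\Wscr_0$ onto $\K^n$ for all $(p,q)\in O$. Therefore
\[
  \{(p,q,w)\in O\times\Wscr_0:(u+Pw)(p)=(u+Pw)(q)\}
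\]
is a manifold of real dimension $4+\dim_\R\Wscr_0-\dim_\R\K^n<\dim_\R\Wscr_0$, and
its projection to $\Wscr_0$ has measure zero. Take a small $w$ outside this
projection. Then $u+Pw$ has no double points in $O$. It has none in
$B^2\setminus O$ either, being $\mathscr C^1$-close near $B$ to the immersion $u$.
\end{proof}

\section{Global properties and completion of the proofs}\label{sec:global}

Let $J$ be the set of indices $i$ for which $A_i$ is Oka; in the real case
$J=\{1,\dots,n\}$. If $J\ne\varnothing$, put $|x|_J=\max_{i\in J}|x_i|$ for
$x\in\K^n$. In both cases the sets $\{|x|_J>\delta\}$ are then connected, and
$|u|_J$ has isolated zeros when $u$ is full. The inductive step is the following.

\begin{lemma}\label{lem:lift}
Let $K\subset\mathring L$ be smoothly bounded Runge domains, with $L$ connected and
$Q\cap L\subset K$. Every $u\in\Iscr(K)$ is a limit on $K$ of full maps
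$\hat u\in\Iscr(L)$. If $J\ne\varnothing$, $\delta<\min_{bK}|u|_J$ and $R>0$, these
maps can be chosen so that
\begin{equation}\label{eq:lift}
  |\hat u|>\delta\ \text{ on }L\setminus\mathring K
  \qquad\text{and}\qquad |\hat u|>R\ \text{ on }bL.
\end{equation}
\end{lemma}

\begin{proof}
We replace $u$ finitely many times by an approximation, which we again call $u$.
Each approximation is taken close enough to preserve the strict inequalities
already obtained on compact subsets of the set of approximation.

\smallskip
\emph{Step 1: Reduction to a collar.} Each component of $L\setminus\mathring K$ meets
$bK$, since $L$ is connected, and meets $bL$, since $K$ has no holes. Hence $L$
deformation retracts onto an admissible set $K\cup\Gamma\subset\mathring L$.
Corollary~\ref{co:approx} now gives the first assertion.

For the second we may assume that $\delta>0$. Indeed, if $\delta=0$ we increase it
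slightly. If $\delta<0$, the first inequality in \eqref{eq:lift} is void; we then
make $u$ full, enlarge $K$ slightly so that $|u|_J>0$ on $bK$, and choose a small
$\delta>0$.

Extend $u$ over $\Gamma$ with values in the connected set $\{|x|_J>\delta\}$, apply
Corollary~\ref{co:approx}, and replace $K$ by a thin regular neighbourhood of
$K\cup\Gamma$. We have $|u|_J>\delta$ on the closure of the added set. So we may
assume that $L\setminus\mathring K=bK\times[1,\tau]$, where $bK=bK\times\{1\}$ and
$\tau\delta>R$. It suffices to achieve $|u|>\rho$ on this collar, where
$\rho(x,t)=t\delta$.

\smallskip
\emph{Step 2: The sides of the rectangles.} Divide $bK$ into arcs
$\alpha_1,\dots,\alpha_m$, at least three on each boundary curve, such that
$|u_{i(a)}|>\delta$ on $\alpha_a$ for some $i(a)\in J$. Put
$\Omega_a=\alpha_a\times[1,\tau]$, and let $\sigma_a$ be the union of the three
sides of $\Omega_a$ other than $\alpha_a\times\{\tau\}$. For each division point
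$x$, extend $u|_K$ to the segment $\{x\}\times[1,\tau]$ by $(x,t)\mapsto t\,u(x)$.
Corollary~\ref{co:approx} gives a full $u\in\Iscr(L)$ with
\begin{equation}\label{eq:sides}
  |u_{i(a)}|>\rho\quad\text{on }\sigma_a,\qquad a=1,\dots,m.
\end{equation}

\emph{Step 3: One rectangle at a time.} Fix $a$, and put $i=i(a)$ and
$K_a=\overline{L\setminus\Omega_a}$. We shall approximate $u$ on $K_a$ by full maps
in $\Iscr(L)$ of norm greater than $\rho$ on $\Omega_a$. Since $K_a$ contains $K$,
the other rectangles and $\sigma_1,\dots,\sigma_m$, doing this for $a=1,\dots,m$ in
turn proves the lemma.

Choose a closed rectangle $D=\alpha'\times[t',\tau]\subset\Omega_a\setminus\sigma_a$.
By \eqref{eq:sides}, we can take it so large that $|u_i|>\rho$ on
$\overline{\Omega_a\setminus D}$ and that $D$ contains the finitely many zeros of
$u_i'$ in $\Omega_a\setminus\sigma_a$. Join $K_a$ to $D$ by a segment
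$\beta=\{x\}\times[1,t']$, with $x$ interior to $\alpha'$. Then
$S=(K_a\cup D)\cup\beta$ is an admissible deformation retract of $L$. Pick a closed
subarc $\beta'$ in the interior of $\beta$ with $c=\int_{\beta'}u_i'\theta\ne0$. For
$z\in A_i$ define
\[
  f=u_i'\,z\ \text{ on }\beta',\qquad f=u'\ \text{ on }S\setminus\beta'.
\]
Integrating $P(f\theta)$ from $K_a$ gives a full pair $(v,f)$ on $S$ with $v=u$ on
$K_a$ and
\[
  v=u+P(cz)-P\!\int_{\beta'}u'\theta\qquad\text{on }D.
\]
By \eqref{eq:P} and the unboundedness of $A_i$, we can choose $z$ so that
$|v|>\rho$ on $D$. Since $z_i=1$, we have $f_i=u_i'$ and $v_i=u_i$ on $S$.
Theorem~\ref{th:approx}(b) thus gives full $u^k\in\Iscr(L)$ with $u^k\to v$ on
$K_a\cup D$ and $u^k_i\to u_i$ on $L$. For large $k$ we get $|u^k|>\rho$ on $D$ and
$|u_i^k|>\rho$ on $\overline{\Omega_a\setminus D}$, as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:CMI} and~\ref{th:dir}]
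Part (a) of Theorem~\ref{th:CMI} follows from part (b) with $\Lambda=\varnothing$.
To see this, list $E$ as $p_1,p_2,\dots$, and replace $V$ by a union of disjoint
closed discs in $V$ around these points, with $|u^0|>j$ on the $j$-th disc. This
union has no holes, and $u^0$ is proper on it. So assume that $V$ has no holes.

\smallskip
\emph{The exhaustion.} The components of $V$ form a locally finite family, because
$V$ is closed and locally connected. Hence every compact set lies in a connected
smoothly bounded domain $N$ with $bN\cap V=\varnothing$. Each hole of $N\cup V$
borders a curve of $bN$, so there are finitely many holes. Adding to $N$ these
holes, the components of $V$ that they border, and a thin collar, we arrange also
that $N\cup V$ has no holes. Discarding components of $N\cup V$ creates none. We
thus obtain an exhaustion $M_1\Subset M_2\Subset\cdots$ of $M$ by connected smoothly
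bounded Runge domains with $bM_j\cap V=\varnothing$ and $M_1\cap V\ne\varnothing$,
such that the domains
\[
  K_j=M_{j-1}\cup(V\cap M_j)\subset\mathring M_j\qquad(M_0=\varnothing)
\]
are Runge. Choose increasing compact sets $B_j\subset\mathring M_j\setminus E$ with
nonempty interiors and with union $M\setminus E$.

\smallskip
\emph{The induction.} Let $0<\varepsilon_1<\frac12\min\{\varepsilon,1\}$. At step
$j\ge1$, define $v^j\in\Iscr(K_j)$ to be $u^{j-1}$ on $M_{j-1}$ and $u^0$ on the
other components of $K_j$. Lemma~\ref{lem:lift} and then Lemma~\ref{lem:emb} give a
full $u^j\in\Iscr(M_j)$ such that:
\begin{enumerate}[\rm (1)]
\item $|u^j-v^j|<\varepsilon_j$ on $K_j$;
\item $u^j$ is injective on $B_j$, if $\dim_\R\K^n\ge5$ and $u^0|_\Lambda$ is
injective;
\item if $J\ne\varnothing$, then $|u^j|>j$ on $bM_j$ and
$|u^j|>\delta_j:=\min_{bK_j}|v^j|_J-1$ on $M_j\setminus K_j$.
\end{enumerate}
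By the interior estimates for harmonic maps, we can then choose
$0<\varepsilon_{j+1}<\varepsilon_j/2$ so that any harmonic perturbation of $u^j$ of
size less than $2\varepsilon_{j+1}$ on $M_j$ is still a full immersion on $B_j$,
and is injective there in the situation of (2).

\smallskip
\emph{The limit.} By (1), the maps $u^j$ converge to a map
$\tilde u\colon M\setminus E\to\K^n$. The difference $\tilde u-u^j$ is harmonic, of
norm less than $2\varepsilon_{j+1}<1$ on $M_j$, and
$|\tilde u-u^0|<2\varepsilon_1<\min\{\varepsilon,1\}$ on $V$. The derivatives
$(u^j)'$ converge to a holomorphic map into $A$. By the choice of the numbers
$\varepsilon_j$, the map $\tilde u$ is a full conformal minimal immersion in the
real case and an $A$-immersion in the complex case, and it is injective in the
situation of (2). Near $p\in Q$, the map $\tilde u-u^0$ is a uniform limit of
harmonic maps vanishing to order $r(p)$ at $p$, so it has these properties too.

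Let $J\ne\varnothing$. By (3), $|\tilde u|>j-1$ on $bM_j$. Hence each component of a
sublevel set $\{|\tilde u|\le c\}$ stays in some $M_j$. It also stays away from $E$,
where $|\tilde u|\to\infty$. So $\tilde u$ is almost proper.

Finally, let $J=\{1,\dots,n\}$ and let $u^0$ be proper. The boundary $bK_j$ consists
of $bM_{j-1}$, where $|v^j|>j-1$, and a subset of $V\setminus M_{j-1}$, where
$v^j=u^0$. Hence $\delta_j\to\infty$. The sets $M_j\setminus K_j$ cover
$M\setminus V$, and $|\tilde u|>\delta_j-1$ on $M_j\setminus K_j$. So for every $c$
there is $j$ with
\[
  \{|\tilde u|\le c\}\subset(M_j\setminus\mathring V)\cup
  \{p\in V\setminus E:|u^0(p)|\le c+1\}.
\]
The right-hand side is a compact subset of $M\setminus E$, so $\tilde u$ is proper.
This proves Theorem~\ref{th:CMI} and, with $\widetilde F=\tilde u$,
Theorem~\ref{th:dir}.
\end{proof}

\begin{remark}\label{rem:C1}
The given immersion may also be just $\mathscr C^1$ up to $bV$, provided that only
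values are interpolated on $\Lambda\cap bV$. For a component $W$ of $V$, let
$\omega$ vanish only on $Q\cap\mathring V$, keep all points of $Q\cap W$ as
vertices, and let the open edges run in $\mathring W$. The proofs of
Lemma~\ref{lem:full} and Theorem~\ref{th:approx}(a), with $K=K'=S=L=W$, then use
only that $f^0$ is continuous on $W$ and holomorphic on $\mathring W$. They replace
$u^0$ by an arbitrarily close immersion defined near $W$ with the same interpolation
data, and the theorems apply to the new map.
\end{remark}

\end{document}
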